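\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\cF}{\mathcal F}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\dad}{dad}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Prim}{Prim}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title[Nuclear dimension and expansive homeomorphisms]{Nuclear dimension and classification of $\Cs$-algebras associated to expansive homeomorphisms}
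\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the homoclinic, stable and unstable $\Cs$-algebras of an arbitrary expansive homeomorphism of a compact metric space $X$ have nuclear dimension at most $\dim X$, and that the homoclinic groupoid has dynamic asymptotic dimension at most $2\dim X$. For the homoclinic algebra and groupoid these bounds are attained in every dimension. It follows that the groupoid is always amenable, which answers a question of Deeley and Stocker, and that the algebra is classified by its Elliott invariant whenever it is simple. The sharp bound comes from a dimension reduction theorem for principal \'etale groupoids.
\end{abstract}

\maketitle

\section{Introduction}

Finite nuclear dimension \cite{WZ} is the regularity hypothesis under which simple separable unital $\Cs$-algebras satisfying the UCT are classified by their Elliott invariants \cite{TWW}. For a simple algebra the only finite values are zero and one \cite{CETWW,CE}. Without simplicity every value occurs, so for algebras built from a dynamical system there are two questions: whether the nuclear dimension is finite, and how it is controlled by the underlying space.

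Hyperbolic dynamics is a rich source of examples. Ruelle, Putnam and Spielberg attached homoclinic, stable and unstable algebras to a Smale space $(X,\varphi)$ \cite{Rue,Put,PS}. Deeley and Strung \cite{DStr} proved that, when the Smale space is irreducible, the stable and unstable groupoids have dynamic asymptotic dimension at most $\dim X$. They deduced that all three algebras have finite nuclear dimension, and that in the mixing case the homoclinic algebra is classifiable. Their question about projections in the stable and unstable algebras was settled in \cite{DGY}.

Thomsen \cite{Tho} extended the three constructions to every expansive homeomorphism. This much larger class contains all subshifts, all pseudo-Anosov maps, and the restriction of a Smale space to any closed invariant set. There is no bracket map in this generality, and the algebras are usually not simple. Deeley and Stocker \cite{DSto1,DSto2} studied finitely presented systems through their Smale space covers. In \cite{DSto1} they single out the amenability of the homoclinic groupoid as an important open problem, unsolved even for finitely presented systems.

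In this paper we remove the Smale space and irreducibility hypotheses and determine the optimal bounds. For every expansive homeomorphism of a compact metric space $X$, the homoclinic groupoid $G_H$ satisfies
\[
\dad(G_H)\le 2\dim X\qquad\text{and}\qquad \dimnuc\Cs(G_H)\le\dim X .
\]
Each inequality is an equality for suitable systems of any given dimension. The stable and unstable groupoids have dynamic asymptotic dimension at most $\dim X$, and their algebras have nuclear dimension at most $\dim X$. These statements are Theorems~\ref{dadthm} and~\ref{main}. Nuclear dimension cannot be replaced by decomposition rank: in contrast with the irreducible Smale space case, $\Cs(G_H)$ can contain an infinite projection.

The first inequality has a short proof, which uses the rescaling idea of \cite{DStr} in both time directions. Most of the work goes into the second. The general estimate of Guentner, Willett and Yu \cite{GWY} (see also \cite{BL}) would only give $(2\dim X+1)(\dim X+1)-1$. We replace it by the following, which is Theorem~\ref{reduction}: if $G$ is a principal \'etale groupoid with subexponential growth and finite dynamic asymptotic dimension, then
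\[
\dimnuc\Cs_r(G)\le\max\{1,\dim G^{(0)}\}.
\]
The closest results are two recent dimension reduction theorems. Uniform Roe algebras of spaces with property~A have nuclear dimension at most one \cite{GLZZ}. So do separable algebras of finite nuclear dimension with no elementary subquotients \cite{OAI}. Neither covers our algebras, which can have elementary subquotients and any nuclear dimension, and we use neither. The idea of saving colours by means of a positive element with full spectrum is familiar from \cite{TW,CETWW}. Our proof also relies on the quasidiagonality theorem of Tikuisis, White and Winter \cite{TWW}.

Section~\ref{prelim} introduces the groupoids, and Section~\ref{dims} collects the dimension theory that we quote. In Section~\ref{dadsec} we bound the dynamic asymptotic dimension. Section~\ref{redsec} proves the dimension reduction theorem. In Section~\ref{structure} we deduce the main theorem and the classification result, and give the examples showing optimality.

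\section{Preliminaries}\label{prelim}

\subsection{Topological groupoids}
All groupoids are second countable, locally compact, Hausdorff, \'etale and principal. We regard such a groupoid $G$ as an equivalence relation on its unit space $X$, with $(x,y)$ the arrow from $y$ to $x$. The algebra $\Cs_r(G)$ acts faithfully on $\ell^2(X)$, where $a\in C_c(G)$ has matrix $(a(x,y))$. If $X$ is not compact, adding a unit at infinity gives a groupoid $G^+$ whose algebra contains $\Cs_r(G)$ as an ideal. We therefore assume here that $X$ is compact, and apply our definitions to $G^+$ otherwise.

An \emph{entourage} is a compact symmetric set $K\subset G$ containing $X$. For $Z\subset X$ we put
\[
KZ=\{x\mid (x,z)\in K\text{ for some }z\in Z\},\qquad K|_Z=K\cap(Z\times Z).
\]
The sets $Kx$ have uniformly bounded cardinality. If $Z$ is compact then so is $KZ$, and if $U$ is open then so is $\{x\mid Kx\subset U\}$. We say that $G$ has \emph{subexponential growth} if $|K^rx|^{1/r}\to1$ for every $K$ and $x$. The \emph{components} of a set $R\subset G$ are those of the graph with vertex set $X$ and edge set $R$.

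\begin{defn}
A \emph{tower} with base $V\subset X$ is a finite family $(\tau_p)_{p\in S}$ of maps $V\to X$ with disjoint images, each of which is a restriction of the homeomorphism given by an open bisection. Its \emph{levels} are the sets $\tau_p(V)$, its \emph{fibres} are the sets $\{\tau_p(y)\mid p\in S\}$, and its \emph{arrows} are the pairs $(\tau_p(y),\tau_q(y))$. The tower is open, or compact, if $V$ is.
\end{defn}

We also write ``tower'' for the union of the levels. A compact tower extends to an open one. Every finite subset $S$ of an orbit is a fibre of an open tower $(\tau_x)_{x\in S}$, which we call a tower \emph{through} $S$. Given an entourage $K$, compactness of $K$ allows us to shrink the base so that, for all $y$ in it,
\begin{equation}\label{usc}
K\tau_x(y)\subset\{\tau_w(y)\mid w\in Kx\}\qquad\text{whenever }Kx\subset S.
\end{equation}

\begin{lemma}\label{slow}
Let $K$ be an entourage, $Z$ a compact set and $U\supset K^rZ$ an open set. There is $f\in C_c(U)$ with $0\le f\le1$, equal to $1$ near $Z$, such that $|f(x)-f(y)|\le1/r$ for $(x,y)\in K$.
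\end{lemma}
\begin{proof}
Choose continuous $f_1,\dots,f_r\colon X\to[0,1]$ in turn, with $K^{r-j}\supp f_j\subset U$, with $f_1=1$ near $Z$, and with $f_{j+1}=1$ on $K\supp f_j$. Their average has the required properties.
\end{proof}

If $a\in C_c(G)$ is supported in $K$, then $\|[f,a]\|\le\|a\|\sup_x|Kx|/r$ by Schur's test.

\begin{lemma}\label{finite}
Let $R\subset G$ be compact with finite components. Then $R$ generates a compact subgroupoid, and $R\cup X$ lies in the interior of a compact subgroupoid $H$. If $K$ is an entourage, $Z$ is compact and $K|_Z\subset R$, then $K|_W\subset H$ for some compact neighbourhood $W$ of $Z$.
\end{lemma}
\begin{proof}
Take entourages $R_j$ which are neighbourhoods of $R\cup R^{-1}\cup X$ and decrease to this set. A component $\omega$ of $R$ satisfies $R_j\omega=\omega$ for large $j$. By \eqref{usc}, so do the fibres of a small tower through $\omega$. Since $X$ is compact, there are $j$ and $m$ such that all components of $R_j$ have at most $m$ points. This proves the first two claims, with $H=R_j^m$. For the last, the compact sets $K|_W$ decrease to $K|_Z$ as $W$ shrinks to $Z$.
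\end{proof}

Note that the interior of $H$ is an open subgroupoid with uniformly finite orbits.

\subsection{Groupoids associated to expansive systems}
A homeomorphism $\varphi$ of a compact metric space $(X,d)$ is \emph{expansive} if there is $\eta>0$ such that $d(\varphi^kx,\varphi^ky)\le\eta$ for all $k\in\Z$ implies $x=y$. Ma\~n\'e \cite{Man} proved that $\dim X<\infty$ in this case. By \cite[Lemma 2]{Fri} we may choose $d$, $\eta$ and $0<\lambda<1$ so that
\begin{equation}\label{adapted}
d(\varphi^kx,\varphi^ky)\le\eta\ \text{ for all }k\ge0\quad\Longrightarrow\quad d(\varphi x,\varphi y)\le\lambda\, d(x,y),
\end{equation}
and likewise for $\varphi^{-1}$.

\begin{defn}[\cite{Tho}; see also \cite{DSto1}]
A \emph{local conjugacy} is a homeomorphism $\gamma$ between open subsets of $X$ such that $d(\varphi^kz,\varphi^k\gamma z)\to0$ as $|k|\to\infty$, uniformly in $z$. The \emph{homoclinic groupoid} $G_H$ is the union of the graphs of the local conjugacies, with these graphs as a base for its topology.
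\end{defn}

Let $P$ be a finite invariant set of periodic points. Let $X^u(P)$ be the set of $x$ such that $d(\varphi^{-k}x,\varphi^{-k}p)\to0$ as $k\to+\infty$ for some $p\in P$. It carries a locally compact inductive limit topology \cite[Section 4.1]{Tho}. This topology is finer than that of $X$, and the convergence just mentioned is uniform on compact sets. The \emph{stable groupoid} $G_S(P)$ is defined in the same way as $G_H$, using open subsets of $X^u(P)$ and only the limit $k\to+\infty$. The \emph{unstable groupoid} $G_U(P)$ is the stable groupoid of $\varphi^{-1}$.

These groupoids are locally compact, Hausdorff, \'etale and principal \cite{Tho}. They are second countable, since by expansiveness a local conjugacy with small domain and range is determined by these sets and a time beyond which the displacement is at most $\eta/2$. For Smale spaces they are the groupoids of \cite{DStr}.

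\section{Nuclear dimension and dynamic asymptotic dimension}\label{dims}

We abbreviate ``completely positive'' to c.p., and add a ``c.'' for ``contractive''. A c.p.\ map is \emph{order zero} if it preserves orthogonality of positive elements.

\begin{defn}[\cite{WZ,KW}]
We write $\dimnuc A\le N$ if the identity of $A$ is a point-norm limit of maps $\sum_{i=0}^N\phi_i\psi_i$, where the $F_i$ are finite-dimensional $\Cs$-algebras, the $\psi_i\colon A\to F_i$ are c.p.c., and the $\phi_i\colon F_i\to A$ are c.p.c.\ order zero. If in addition $\|\sum_i\phi_i(1)\|\le1$ can be arranged, we write $\dr A\le N$.
\end{defn}

The indices $i$ are called colours. Nuclear dimension does not increase on passing to quotients or hereditary subalgebras \cite{WZ}. For a separable subhomogeneous algebra $B$, let $\Prim_kB$ be the space of kernels of $k$-dimensional irreducible representations. Winter's theorem \cite{Win04}, together with \cite[Section 2]{WZ}, gives
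\begin{equation}\label{subhom}
\dr B=\dimnuc B=\max_k\dim\Prim_kB .
\end{equation}
We also need a case of Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arv}. If $\rho$ is a unital $*$-homomorphism and both $\Phi$ and $\rho-\Phi$ are c.p., then $\Phi(1)$ commutes with the range of $\rho$ and $\Phi(x)=\Phi(1)\rho(x)$.

\begin{defn}[\cite{GWY}]
A groupoid $G$ with compact unit space $X$ has dynamic asymptotic dimension at most $D$, written $\dad(G)\le D$, if for every entourage $K$ there is a closed cover $Z_0,\dots,Z_D$ of $X$ such that each $K|_{Z_i}$ has finite components.
\end{defn}

By Lemma~\ref{finite} this agrees with the original definition. The original definition also covers noncompact unit spaces, and then $\dad(G)=\dad(G^+)$ \cite[Proposition 3.13]{CDGHV}. Observe that if $K^{2r+1}|_Z$ has finite components, then so does $K|_{K^rZ}$.

\begin{theorem}[{\cite[Theorem 8.6 and Corollary 8.25]{GWY}}]\label{gwy}
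If $\dad(G)\le D$, then $G$ is amenable and $\dimnuc\Cs_r(G)\le(D+1)(\dim G^{(0)}+1)-1$.
\end{theorem}

\begin{theorem}[\cite{TWW}]\label{tww}
A separable nuclear $\Cs$-algebra which satisfies the UCT and has a faithful tracial state is quasidiagonal.
\end{theorem}

Algebras of amenable groupoids are nuclear \cite{AR} and satisfy the UCT \cite{Tu}. From classical dimension theory \cite{Eng} we use the sum and product theorems and two further facts about a compact metric space of dimension at most $N$. It embeds in $\mathbb R^{2N+1}$. Every open cover of it is refined by a finite closed cover which splits into $N+1$ families of pairwise disjoint sets.

\section{Dynamic asymptotic dimension of expansive systems}\label{dadsec}

\begin{theorem}\label{dadthm}
Let $(X,\varphi)$ be expansive and let $P$ be a finite invariant set of periodic points. Then
\[
\dad(G_H)\le2\dim X,\qquad \dad(G_S(P))\le\dim X,\qquad\dad(G_U(P))\le\dim X .
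\]
All three groupoids are amenable and have subexponential, indeed polynomial, growth.
\end{theorem}
\begin{proof}
Partition $X$ into $c$ sets of diameter at most $\eta$. By expansiveness and the pigeonhole principle:
\begin{itemize}
\item[$(*)$] if any two points of a set are within $\eta$ at all times $|k|\ge n$, then the set has at most $c^{2n}$ points.
\end{itemize}
Let $K$ be an entourage of $G_H$. It is covered by finitely many graphs of local conjugacies, so \eqref{adapted} gives $n_0$ with
\begin{equation}\label{decay}
d(\varphi^kx,\varphi^ky)\le\eta\lambda^{|k|-n_0}\qquad\text{for }(x,y)\in K,\ |k|\ge n_0 .
\end{equation}
Hence every point of $K^rx$ is within $\eta/2$ of $x$ at all times $|k|\ge n_0+\log(2r)/\log(1/\lambda)$. By $(*)$, $|K^rx|$ is bounded by a polynomial in $r$.

Give $X\times X$ the maximum metric and put $D=2\dim X$. Cover $X\times X$ by $D+1$ finite families of pairwise disjoint closed sets of diameter at most $\eta/2$. Take $0<\delta\le\eta/2$ less than the distance between any two members of the same family. Choose $n\ge n_0$ with $\eta\lambda^{n-n_0}<\delta$. Let $Z_i$ be the set of $x$ for which $(\varphi^nx,\varphi^{-n}x)$ lies in a member of the $i$th family.

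Let $x_0,x_1,\dots$ be a path in $K|_{Z_i}$. By \eqref{decay}, all the pairs $(\varphi^nx_j,\varphi^{-n}x_j)$ lie in one member of that family. We claim that
\[
d(\varphi^kx_0,\varphi^kx_j)\le\eta/2\qquad\text{for }|k|\ge n .
\]
If this holds for $j-1$, then by \eqref{decay} it holds for $j$ with $\eta$ in place of $\eta/2$. By \eqref{adapted} these distances then do not increase as $k$ moves outwards from $\pm n$, and at $k=\pm n$ they are at most $\eta/2$. This proves the claim. By $(*)$ the components of $K|_{Z_i}$ are finite, so $\dad(G_H)\le D$.

Now let $K$ be an entourage of $G_S(P)^+$. The endpoints of its non-unit arrows lie in the interior of a compact set $Z\subset X^u(P)$. For large $n_0$, the estimate \eqref{decay} holds on these arrows for $k\ge n_0$. Moreover $Z$ is a union of $|P|$ sets, in each of which any two points are within $\eta$ at all times $k\le-n_0$. So we may repeat both arguments with positive times only, at the cost of a factor $|P|$ in $(*)$. This time we cover $X$ by $\dim X+1$ families. We let $Z_i$ consist of the $x\in Z$ with $\varphi^nx$ in a member of the $i$th family, together with the closure of the complement of $Z$.

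The unstable case follows by inverting $\varphi$, and amenability follows from Theorem~\ref{gwy}.
\end{proof}

\section{Dimension reduction}\label{redsec}

This section is devoted to the following result.

\begin{theorem}\label{reduction}
Let $G$ be a second countable principal \'etale groupoid with subexponential growth and finite dynamic asymptotic dimension. Then
\[
\dimnuc\Cs_r(G)\le\max\{1,\dim G^{(0)}\}.
\]
\end{theorem}

Passing to $G^+$, we assume that the unit space $X$ is compact. We fix integers $N\ge1$ and $D$ with $\dim X\le N$ and $\dad(G)\le D$, and put $A=\Cs_r(G)$.

The plan is to find an almost central positive contraction $e$ such that $(1-e)A$ lies approximately in a subhomogeneous algebra of dimension at most $N$. This accounts for all $N+1$ colours. We arrange that $e$ can be moved, almost centrally, into places where colour $0$ has each of the weights $0,1/n,\dots,1$. A unitary conjugation then lets colour $0$ absorb $e$.

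\subsection{Towers and thin cuts}

\begin{lemma}\label{towers}
Let $H\subset G$ be a compact subgroupoid. For each $H$-orbit $\omega$, let $T_\omega$ be an open tower through $\omega$. Then there are $N+1$ finite families of pairwise disjoint towers, each tower being the restriction of some $T_\omega$ to a compact base, such that every $H$-orbit lies in a fibre of one of them.
\end{lemma}
\begin{proof}
Let $Z$ be the unit space of $H$. By Lemma~\ref{finite}, $H\cup X$ lies in the interior of a compact subgroupoid $H'$. The quotient $X/H'$ is compact and metrizable. The quotient map $q$ is locally injective, because the image of $H'\setminus X$ in $X\times X$ is compact and misses the diagonal. So $\dim(X/H')\le N$ by the sum theorem.

Fix an $H'$-orbit $\Omega$. Shrink the towers $T_\omega$ with $\omega\subset\Omega$ so that they are disjoint and their arrows lie in $H'$. By \eqref{usc} we may also assume that an $H$-orbit meeting $T_\omega$ lies in one of its fibres. The union of these towers with $X\setminus Z$ is open and contains $\Omega$. It therefore contains $q^{-1}(U_\Omega)$ for some open neighbourhood $U_\Omega$ of $\Omega$ in $X/H'$.

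Refine the cover $(U_\Omega)$ by $N+1$ families of disjoint closed sets. For each such set $F$, choose $\Omega$ with $F\subset U_\Omega$. Restrict each $T_\omega$ with $\omega\subset\Omega$ to those fibres which meet $Z\cap q^{-1}(F)$. This compact set is covered by the disjoint open levels, so the resulting bases are compact. The restricted towers lie in $q^{-1}(F)$, and their fibres contain all the $H$-orbits in $q^{-1}(F)$.
\end{proof}

\begin{defn}
A \emph{type} $\Gamma$ consists of an open set $O_\Gamma\subset X$, an integer $m_\Gamma\ge1$, and a nonempty finite collection of pairwise disjoint open towers $(\sigma^\beta_p)_{p\in S_\beta}$, called its \emph{sites}. A \emph{copy} of the site $\sigma^\beta$ is a tower indexed by $S_\beta$ whose fibres, with their indexing, are fibres of $\sigma^\beta$. A tower \emph{of type $\Gamma$} is a tower indexed by $\bigsqcup_\beta S_\beta\times\{1,\dots,m_\Gamma\}$ and made up of $m_\Gamma$ copies of each site over a common base.
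\end{defn}

Sufficiently small extensions of a compact tower of type $\Gamma$ are again of type $\Gamma$. The next proposition cuts the orbits into finite pieces along a set $E$, in such a way that each point near $E$ has a tower fibre reserved for it.

\begin{prop}\label{cut}
Let $\mathcal T$ be a finite set of types. Suppose that for each closed invariant set $Y\subset X$ and each $z\in Y$, there is $\Gamma\in\mathcal T$ such that $z\in O_\Gamma$ and $Y$ meets every site of $\Gamma$. Let $K$ and $Q$ be entourages. Then there are a compact set $E\subset X$ and finitely many pairwise disjoint compact towers $\tau^\nu$, of types $\Gamma(\nu)\in\mathcal T$ and with nonempty bases $V_\nu$, such that:
\begin{enumerate}
\item $QE$ is disjoint from the towers;
\item the union of $K|_{X\setminus E}$ and the arrows of the towers has finite components;
\item there are open subsets $U_\nu$ of $X$ contained in $V_\nu$, and maps $\zeta_\nu\colon U_\nu\to O_{\Gamma(\nu)}$ given locally by open bisections, whose images cover $QE$.
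\end{enumerate}
\end{prop}
\begin{proof}
Put $I=\{0,\dots,D\}\times\{0,\dots,N\}$, $\rho=|\mathcal T||I|^2$ and $\alpha=3^{2N+1}$. Let $s$ be the largest number of levels in a tower whose type is in $\mathcal T$, and put $M=\alpha(\rho+1)s$.

\emph{Step 1: exceptional points.}
Call $x$ \emph{$\Gamma$-rich} if $x\in O_\Gamma$ and the orbit of $x$ contains at least $M$ fibres of each site of $\Gamma$. This is an open condition. Let $R$ be the closed set of points that are rich for no $\Gamma\in\mathcal T$.

Every orbit meets $R$ in a finite set. Suppose not, and let $Y$ be the set of accumulation points of the offending orbit. It is closed and invariant, and it contains an accumulation point $z$ of the part of the orbit in $R$. Take $\Gamma$ as in the hypothesis for $(Y,z)$. The orbit contains infinitely many fibres of each site of $\Gamma$, so all its points in $O_\Gamma$ are rich. This contradicts the choice of $z$.

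Thus $K|_{QR}$ has finite components. By Lemma~\ref{finite} there are a compact neighbourhood $W$ of $QR$ and a compact subgroupoid $H_0\supset K|_W\cup X$. The set $R'=\{x\mid Qx\subset\Int W\}$ is open and contains $R$. So $X\setminus R'=\bigcup_\Gamma C_\Gamma$, where $C_\Gamma$ is a compact set of $\Gamma$-rich points. By compactness there is an entourage $L_0$ such that each $C_\Gamma$ lies in the open set
\[
C'_\Gamma=\{z\mid(\Int L_0)z\text{ contains $M$ fibres of each site of }\Gamma\}.
\]
Put $L_1=L_0QKH_0KQL_0$ and $L_2=L_1^\rho$.

\emph{Step 2: markers.}
We find compact sets $Z_{\Gamma,i}\subset C'_\Gamma$, for $i\in I$, with two properties. The sets $L_2z$ for $z\in Z_{\Gamma,i}$ are pairwise disjoint, and each orbit meeting $C_\Gamma$ meets some $Z_{\Gamma,i}$. The points of these sets will be called markers.

Cover $C_\Gamma$ by $D+1$ compact subsets $C$ for which $L_2|_{L_2C}$ has finite components. For each $C$, let $H$ be the compact groupoid generated by $L_2|_{L_2C}$. Each $H$-orbit $\omega$ contains a point $x_\omega\in C$, and $L_2x_\omega\subset\omega$. Choose $T_\omega$ satisfying \eqref{usc} for $L_2$, with its level through $x_\omega$ inside $C'_\Gamma$. Apply Lemma~\ref{towers}, and in each family take the union of these distinguished levels. This gives the sets $Z_{\Gamma,i}$.

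\emph{Step 3: placing the towers.}
We proceed in $\rho$ rounds, one for each $(\Gamma,i,l)\in\mathcal T\times I\times I$. This round will produce compact towers of type $\Gamma$, said to have \emph{label} $(\Gamma,l)$. Their bases will cover $Z_{\Gamma,i}$, with multiplicity at most $\alpha$, and will be contained in it. Every fibre over a marker $z$ will lie in $L_0z$.

Let $z\in Z_{\Gamma,i}$. The set $L_0z$ meets $L_0z'$ for at most one marker $z'$ of each earlier round, so it contains at most $\alpha\rho s$ points of earlier towers. Hence $(\Int L_0)z$ contains $\alpha s$ fibres of each site which avoid the earlier towers. These extend to $\alpha s$ disjoint copies of each site over a compact neighbourhood of $z$. If the neighbourhood is small, the copies still avoid the earlier towers, and their fibres over $y$ lie in $L_0y$. The interiors of finitely many such neighbourhoods cover $Z_{\Gamma,i}$.

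Two copies of a site agree on a clopen subset of their common compact base, since $G$ is \'etale and Hausdorff. Embed $X$ in $\mathbb R^{2N+1}$, and divide $Z_{\Gamma,i}$ into its intersections with the closed cubes of a grid. If the grid is fine enough, each piece lies in one of our neighbourhoods. Moreover, any two of our copies agree either everywhere or nowhere on the part of a piece where both are defined.

Go through the pieces in turn. For each, choose $m_\Gamma$ of its $\alpha s$ copies of each site, agreeing nowhere with those already chosen on adjacent pieces. This is possible: there are fewer than $\alpha$ adjacent pieces, we have $m_\Gamma\le s$, and each copy already chosen excludes at most one candidate. Distinct fibres of sites are disjoint, and so are the sets $L_0z$ for distinct $z\in Z_{\Gamma,i}$. Hence the resulting towers are pairwise disjoint, and the round is complete.

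Let $\Pi$ be the union of all the towers. We claim that $K|_{W\cup Q\Pi}$, together with the arrows of the towers, has finite components. The finite sets $QL_0z$, for markers $z$, cover $Q\Pi$, and each tower arrow stays within one of them. Away from these sets, a path stays in a finite $H_0$-orbit. So an infinite component would meet $QL_0z$ for an infinite $L_1$-connected set of markers $z$. Take an $L_1$-connected subset of $\rho+1$ markers. Two of them belong to the same $Z_{\Gamma,i}$ and are $L_2$-related, contradicting Step 2.

By Lemma~\ref{finite}, there are a compact neighbourhood $W'$ of $W\cup Q\Pi$ and a compact subgroupoid $H_1\supset K|_{W'}\cup X$ whose interior contains all tower arrows. Enlarge each base to a compact neighbourhood of itself, so that the towers remain disjoint, their arrows remain in $H_1$, and still $Q\Pi\subset\Int W'$. Reparametrize each tower by one of its levels, so that the bases are disjoint. Let $B_{\Gamma,l}$ be the union of the interiors of the bases with label $(\Gamma,l)$. These open sets are pairwise disjoint, and every orbit meeting $C_\Gamma$ meets every $B_{\Gamma,l}$.

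\emph{Step 4: the cut.}
Choose an entourage $\Lambda\supset Q\cup KH_1K$ with $C_\Gamma\subset\Lambda B_{\Gamma,l}$ for all $\Gamma$ and $l$. Put $\Delta=\sup_x|\Lambda x|$, $q=|\mathcal T|\Delta$ and $r=4q+4$. Cover $X$ by $D+1$ compact sets $Z$ for which $\Lambda|_{\Lambda^rZ}$ has finite components.

Fix one such $Z$. By Lemma~\ref{finite}, $\Lambda^rZ$ has a compact neighbourhood $Z^+$ such that $\Lambda|_{Z^+}$ generates a compact groupoid $H$. By Lemma~\ref{slow} there is a continuous $h\colon X\to[0,r]$ which is $0$ on $Z$, is $r$ outside $Z^+$, and changes by at most $1$ along arrows of $\Lambda$. If $h(x)<r-1$, then $\Lambda x$ lies in the $H$-orbit of $x$. For $1\le t\le q$ put
\[
\Sigma_t=h^{-1}[4t,4t+1],\qquad\Sigma_t^+=h^{-1}[4t-1,4t+2]\supset\Lambda\Sigma_t .
\]
The sets $\Sigma_t^+$ are disjoint. For each $H$-orbit $\omega$ and each $\Gamma$, we therefore have
\[
\sum_t|\omega\cap C_\Gamma\cap\Sigma^+_t|\le\Delta\min_l|\omega\cap B_{\Gamma,l}| .
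\]
Fewer than $\Delta$ terms of the sum can exceed the minimum on the right. So there is $t=t(\omega)$ such that
\begin{equation}\label{thin}
|\omega\cap C_\Gamma\cap\Sigma^+_t|\le|\omega\cap B_{\Gamma,l}|\qquad\text{for all $\Gamma$ and $l$}.
\end{equation}

Choose $T_\omega$ satisfying \eqref{usc} for $\Lambda$. Make it so small that, for each of the open sets $B_{\Gamma,l}$, $O_\Gamma$, $X\setminus C_\Gamma$ and $X\setminus\Sigma_t$, the level through any point of $\omega$ in that set lies in that set. Apply Lemma~\ref{towers}. Doing this for each $Z$ gives families of auxiliary towers, which we index by $l\in I$. Let $E'$ be the union of the compact sets $T\cap\Sigma_{t(\omega)}$, where $T$ runs over the auxiliary towers and $T$ is a restriction of $T_\omega$.

The components of $\Lambda|_{X\setminus E'}$ are finite. Indeed, any $x$ lies in some $Z$, and its $H$-orbit lies in a fibre of some $T$, with associated index $t$. A $\Lambda$-path from $x$ stays in this orbit up to and including its first point with $h\ge4t$. Such a point would belong to $E'$.

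By the choice of the $T_\omega$, the set $QE'\cap C_\Gamma$ is covered by those levels of the auxiliary towers which are indexed by $\omega\cap C_\Gamma\cap\Sigma^+_{t(\omega)}$. These levels lie in $O_\Gamma$. If $T$ belongs to the $l$th family, then \eqref{thin} lets us match these levels of $T$ injectively with levels of $T$ inside $B_{\Gamma,l}$. As $T$ and $\Gamma$ vary, the target levels are pairwise disjoint compact sets. Choose disjoint open neighbourhoods of them, inside the respective sets $B_{\Gamma,l}$, on which the arrows of $T_\omega$ leading back to the matched levels take values in $O_\Gamma$. These arrows define the maps $\zeta_\nu$. Their images cover $QE'\cap\bigcup_\Gamma C_\Gamma$.

Finally put $E=E'\setminus\Int W'$. Since $Q\Pi\cup QR'\subset\Int W'$, the set $QE$ misses both $\Pi$ and $R'$. This gives (i) and (iii). For (ii), consider a path in the graph in question. Its portions inside $W'$ stay in $H_1$-orbits. Its successive points outside $W'$ lie in $X\setminus E'$ and are related by $KH_1K\subset\Lambda$. Both $H_1$ and $\Lambda|_{X\setminus E'}$ have finite components, and (ii) follows.
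\end{proof}

\subsection{Blocks}\label{blocksec}
Fix $0<\epsilon<1$ and a finite self-adjoint set $\cF\subset C_c(G)$ of contractions, supported in an entourage $K$. By amenability there is $\xi\in C_c(G)$, $\xi\ge0$, such that $x\mapsto\xi(x,\cdot)$ takes values in the unit sphere of $\ell^2(X)$ and varies as little as we like along $K$. Write $\xi_z$ for the operator of multiplication by $\xi(\cdot,z)$ on $\ell^2(X)$. By Schur's test we can arrange that
\begin{equation}\label{xi}
\sum_z\xi_z^2=1,\qquad\sum_z[\xi_z,a]^*[\xi_z,a]\le\epsilon^2\quad(a\in\cF).
\end{equation}
Let $L$ be an entourage containing the support of $\xi$, so that $\xi_z$ is supported on $Lz$. Let $\pi(a)=a\otimes1$ on $\ell^2(X\times\N)$.

\begin{defn}
Let $Y\subset X$ be closed and invariant. A \emph{block over $Y$} is a pair $(p,e)$ consisting of a projection and a positive contraction, both supported on a finite subset of $Y\times\N$, such that for $a\in\cF$
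\[
\|[p,e]\|<\epsilon,\qquad\|[e,\pi(a)]\|<\epsilon,\qquad\|[(1-e)p,\pi(a)]\|<\epsilon .
\]
The block \emph{needs} the point $w$ (at the index $j$) if $Lw\times\{j\}$ meets the support of $e$. It \emph{serves} $z\in X$ if there are a finite subset $S\supset KLz$ of the orbit of $z$ and a contraction $J\colon\ell^2(S)\to\operatorname{ran}p$ with
\begin{equation}\label{serve}
\|J^*J-1\|<\epsilon,\qquad\|eJ\|<\epsilon,\qquad\|(\pi(a)J-Ja)1_{Lz}\|<\epsilon\quad(a\in\cF).
\end{equation}
\end{defn}

A block needs finitely many points, all of them in $Y$. If it serves $z$, then it serves every $z'$ in a neighbourhood of $z$. To see this, transport $J$ along a tower through $S$ and use \eqref{usc} and the continuity of $a$. We write $J^{z'}$ for the transported map, extended by zero to $\ell^2(X)$.

Put $O_0=\emptyset$. Let $O_{j+1}$ be the set of points served by some block over $Y$ which needs only points of $O_j$. These open sets increase with $j$.

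\begin{lemma}\label{blocks}
The set $O=\bigcup_jO_j$ contains $Y$.
\end{lemma}
\begin{proof}
Any point served by a block which needs only points of $O$ belongs to $O$. Let $Y'$ be the set of points of $Y$ whose entire orbit lies in $O$.

We first show that $Y'$ is closed. Let $z\in\overline{Y'}$, and take a tower through $KLz$. Choose a fibre $S'$ of it, very close to $KLz$, inside an orbit contained in $Y'$. Take finitely supported functions $c_0,c_1$ on that orbit, with values in $[0,1]$ and varying slowly along $K$, such that $c_0=1$ on $S'$ and $c_1=1$ on $\supp c_0$. View them as diagonal operators on $\ell^2(Y\times\{1\})$. Let $p$ be the support projection of $c_0$ and let $e=c_1-c_0$. Then $(1-e)p=c_0$, so $(p,e)$ is a block. It needs only points of $Y'$, and it serves $z$ through the identification of $KLz$ with $S'$. Thus $\overline{Y'}\subset O$. Since $\overline{Y'}$ is invariant, it equals $Y'$.

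Suppose that $C=Y\setminus O$ is nonempty. It is a compact subset of the locally compact invariant set $\Omega=Y\setminus Y'$, and it meets every orbit in $\Omega$. We construct an invariant Radon measure on $\Omega$ by a standard growth argument (compare \cite{KMR}). Let $V\supset C$ be open in $\Omega$ with compact closure $\overline V\subset\Omega$, and fix $x\in C$. Let $K_j$ be increasing entourages whose interiors exhaust $G$. By subexponential growth there is $r=r(j)>2$ with
\[
|K_j^{r+2}x\cap\overline V|\le(1+1/j)\,|K_j^{r-2}x\cap\overline V| .
\]
Let $\mu_j$ be counting measure on $K_j^rx$, divided by $|K_j^rx\cap\overline V|$. A compact set $C'\subset\Omega$ is covered by finitely many sets, say $m$, each of which is mapped into $V$ by a relatively compact bisection. For large $j$ it follows that $\mu_j(C')\le2m$, and that
\[
|C'\cap(K_j^{r+1}x\setminus K_j^{r-1}x)|\le(m/j)\,|K_j^rx\cap\overline V| .
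\]
Hence the $\mu_j$ have a vague cluster point $\mu$. It is invariant, and $\mu(\overline V)\ge1$.

The support $Y''$ of $\mu$ is invariant, so it contains a point $z\in C$. Put $A''=\Cs_r(G|_{Y''})$. The subalgebra $\Cs_r(G|_{V\cap Y''})$ is full and hereditary in $A''$, and $\mu$ gives it a faithful tracial state. Its groupoid is amenable, so it is quasidiagonal by Theorem~\ref{tww}. By Brown's stable isomorphism theorem \cite{Bro}, $A''$ is quasidiagonal as well.

Let $Y_0\ni z$ be a countable dense invariant subset of $Y''$. The representation of $A''$ on $\ell^2(Y_0\times\N)$ is faithful, and its image contains no nonzero compact operator. By Voiculescu's theorem \cite[Theorem 7.2.5]{BO}, there are finite rank projections $q_j$ which tend to $1$ strongly and asymptotically commute with $A''$. After a small perturbation they are finitely supported. Since $\pi(a)$ acts as a multiplier of $A''$,
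\begin{equation}\label{comm}
\limsup_j\|[q_jy,\pi(a)]\|\le\|[y,\pi(a)]\|\qquad(y\in A'',\ a\in\cF).
\end{equation}

Apply Lemma~\ref{slow} twice in the open invariant set $X\setminus Y'$, and restrict to $Y''$. This gives $c_0,c_1\in C_c(Y'')$ with values in $[0,1]$ such that $c_0=1$ on $KL(C\cap Y'')$, $c_1c_0=c_0$, and $\|[c_i,\pi(a)]\|<\epsilon/4$ for $a\in\cF$. Put
\[
e_j=(c_1-c_0)^{1/2}q_j(c_1-c_0)^{1/2},\qquad g_j=q_jc_0q_j,\qquad p_j=1_{[\epsilon/8,1]}(g_j).
\]
We have $\|(1-c_1)g_j\|\to0$, and hence $\|(1-c_1)p_j\|\to0$. It follows that $\|(1-e_j)p_j-g_jp_j\|\to0$. The operator $g_jp_j$ is self-adjoint and within $\epsilon/8$ of $g_j$. Together with \eqref{comm}, this shows that $(p_j,e_j)$ is a block over $Y$ for large $j$.

On the finite-dimensional space $\ell^2(KLz\times\{1\})$ we have $e_j=0$ and $g_j\to1$, so $p_j\to1$ there. For large $j$, the restriction of $p_j$ to this space therefore shows that the block serves $z$. On the other hand, $c_1-c_0$ vanishes on $L(C\cap Y'')$, so the block needs only points of $Y''\setminus C\subset O$. Thus $z\in O$, a contradiction.
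\end{proof}

\subsection{Two lemmas on colours}
The first lemma prescribes the weight of colour $0$ over a finite-dimensional quotient. It is related to the treatment of unitizations in \cite{KW}. We write $\iota$ for the identity function on $(0,1]$.

\begin{lemma}\label{weights}
Let $B\subset A$ be a unital subalgebra with $\dr B\le N$. Let $\chi$ be a $*$-homomorphism from $B$ onto a finite direct sum $M=\bigoplus_bM_b$ of matrix algebras. Let $\kappa\colon C_0(0,1]\otimes M\to A$ be a $*$-homomorphism with
\begin{equation}\label{kappa}
x\,\kappa(g\otimes m)=\kappa(g\otimes\chi(x)m)\qquad(x\in B).
\end{equation}
Assign a weight $k(b)\in\{0,\dots,n\}$ to each summand, and let $1_k$ be the sum of the units of the summands of weight $k$.

Then there is a sequence of systems $(F_i,\psi_i,\phi_i)_{i=0}^N$, with $F_i$ finite-dimensional, $\psi_i\colon B\to F_i$ unital c.p., and $\phi_i\colon F_i\to A$ c.p.c.\ order zero, along which $\sum_i\phi_i\psi_i(x)\to x$ for all $x\in B$ and
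\[
\phi_0(1)v\to\tfrac kn\,v\qquad\text{whenever }\kappa(\iota\otimes1_k)v=v .
\]
\end{lemma}
\begin{proof}
Start with a sequence of approximations $(F_i,\psi_i,\phi_i)$ witnessing $\dr B\le N$. We can make each $\psi_i$ unital by adding $\omega(\cdot)(1-\psi_i(1))$ for a state $\omega$. This does not affect convergence, because
\[
0\le\sum_i\phi_i(1-\psi_i(1))\le1-\sum_i\phi_i\psi_i(1)\to0 .
\]
Let $\chi_b$ be the components of $\chi$. Passing to a subsequence, we may assume that each $\chi_b\phi_i\psi_i$ converges pointwise. By Arveson's theorem the limit is $\mu_{b,i}\chi_b$, for scalars $\mu_{b,i}\ge0$ with $\sum_i\mu_{b,i}=1$. In particular $\|\chi_b\phi_i\|\to\mu_{b,i}$. Choose $i(b)$ with $\mu_{b,i(b)}>0$, and put $\theta_b=\chi_b\phi_{i(b)}/\|\chi_b\phi_{i(b)}\|$. This map is c.p.c.\ order zero, and $\theta_b\psi_{i(b)}\to\chi_b$.

Put $F_i'=F_i\oplus M$ and $\psi_i'=\psi_i\oplus\chi$. We define paths of c.p.c.\ order zero maps $\phi_i^t\colon F_i'\to M$, for $0\le t\le1$, one summand $M_b$ at a time. At $t=0$ take $\chi_b\phi_i$. On $[0,\frac12]$, move this linearly to $\theta_b$ if $i=i(b)$, and to $0$ otherwise. On $[\frac12,1]$, let the vector $(w_0,\dots,w_N)$ move linearly from the $i(b)$th basis vector to
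\[
\bigl(k(b)/n,\ 1-k(b)/n,\ 0,\dots,0\bigr).
\]
This is where we use $N\ge1$. Take $w_i\theta_b$ if $i=i(b)$, and otherwise $w_i$ times the projection $F_i'\to M_b$. Then $\sum_i\phi^t_i\psi_i'(x)\to\chi(x)$ uniformly in $t$, and the $M_b$-component of $\phi^1_0(1)$ tends to $k(b)/n$.

Thus $\phi_i$ and $(\phi_i^t)_t$ together define a c.p.c.\ order zero map from $F_i'$ into
\[
\{(x,m)\in B\oplus C([0,1],M)\mid m(0)=\chi(x)\}.
\]
By \eqref{kappa}, the formula $(x,m)\mapsto x+\kappa(m-\chi(x))$ defines a $*$-homomorphism from this algebra to $A$. Composing with it gives the required maps. For the last assertion, if $\kappa(\iota\otimes1_k)v=v$, then the image of $(x,m)$ multiplies $v$ to $\kappa(\iota\otimes m(1)1_k)v$.
\end{proof}

The second lemma shifts eigenvalues by successive rotations, in the manner of Berg \cite{Ber}.

\begin{lemma}\label{absorb}
Let $h,e$ be commuting positive elements of a unital $\Cs$-algebra, with $h+e\le1$. Suppose that $v_0,\dots,v_n$ satisfy
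\[
v_k^*v_l=0\ \ (k\ne l),\qquad v_k^*v_ke=e,\qquad ev_k=0,\qquad hv_k=\tfrac kn v_k .
\]
Then there is a unitary $u$ with $\|uhu^*-(h+e)\|\le4/n$.
\end{lemma}
\begin{proof}
Let $\Delta(t)=\operatorname{diag}(t,0,\frac1n,\dots,1)\in M_{n+2}$. There is a continuous path of unitaries $w(t)$ with
\[
\|w(t)^*\Delta(t)w(t)-\Delta(0)\|\le2/n\qquad(0\le t\le1).
\]
Indeed, at $t=k/n$ let $w(t)$ be the permutation which sorts the diagonal, placing the entry $t$ just before the fixed entry $k/n$. On $[k/n,(k+1)/n]$, interchange these two entries by a path of unitaries in their plane.

Let $\mathcal I$ be the ideal generated by $e$ in the commutative algebra $\Cs(1,h,e)$, and put $v_{-1}=1$. For $x\in\mathcal I$ and $k\ge0$ we have $v_k^*v_kx=x$ and $xv_k=0$. Hence
\[
\Theta(x)=\sum_{k,l=-1}^nv_kx_{kl}v_l^*
\]
defines a $*$-homomorphism on $M_{n+2}(\mathcal I)$. It satisfies $h\Theta(x)=\Theta(\Delta(h)x)$, $(h+e)\Theta(x)=\Theta(\Delta(h+e)x)$ and $\Theta(\Delta(h+e)-\Delta(h))=e$.

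The unitary $U=w(h+e)w(h)^*$ lies in $1+M_{n+2}(\mathcal I)$, so $u=1+\Theta(U-1)$ is a unitary. The three identities give
\[
uh-(h+e)u=\Theta\bigl(U\Delta(h)-\Delta(h+e)U\bigr),
\]
and the right side has norm at most $4/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{reduction}}
Fix $n\ge1$, and let $\cF,\epsilon,K,\xi,L$ be as in Section~\ref{blocksec}. We write $x\approx y$ if $\|x-y\|$ is bounded by a function of $\epsilon$ alone which tends to $0$ with $\epsilon$.

\emph{Step 1: the types.}
Let $Y$ be closed and invariant, and let $z\in Y$. By Lemma~\ref{blocks} there is a finite forest of blocks $b=(p_b,e_b)$ over $Y$, each with a weight in $\{0,\dots,n\}$, as follows.
\begin{itemize}
\item There is one root of each weight, and it serves $z$.
\item Whenever a block needs a point $w$ at an index $j$, it has one child of each weight attached to $(w,j)$, and that child serves $w$.
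\end{itemize}
The forest can be taken finite because a point of $O_{r+1}$ is served by a block needing only finitely many points, all in $O_r$. For each $b$, fix a map $J_b$ as in \eqref{serve} for the point it serves. Fix also an open neighbourhood $O_b$ of that point on which the transported maps $J_b^{z'}$ satisfy \eqref{serve}. After relabelling $\N$, distinct blocks use disjoint sets of indices in $\{1,\dots,m\}$.

Let $F\subset Y$ be a finite set such that all the blocks are supported in $F\times\{1,\dots,m\}$, and put $S_0=KF\cup LF$. We define a type $\Gamma$. Put $m_\Gamma=m$, and let $O_\Gamma$ be the intersection of the $O_b$ over the roots. As sites, take disjoint towers through the nonempty intersections of $S_0$ with orbits. Choose them so small that:
\begin{itemize}
\item \eqref{usc} holds for $K$ and $L$;
\item the matrix of each $a\in\cF$ on any fibre is within $\epsilon$, in norm, of its matrix on the original fibre;
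\item the level through $w$ lies in $O_b$ whenever $b$ is attached to some $(w,j)$.
\end{itemize}
A tower $\tau$ of type $\Gamma$ is then indexed by $S=S_0\times\{1,\dots,m\}$. For $y$ in its base, let $W_y\colon\ell^2(S)\to\ell^2(X)$ be the isometry $\delta_p\mapsto\delta_{\tau_p(y)}$. We have
\begin{equation}\label{model}
\|(aW_y-W_y\pi(a))1_{F\times\{1,\dots,m\}}\|\le\epsilon\qquad(a\in\cF),
\end{equation}
and $aW_y$ maps $\ell^2(F\times\{j\})$ into $W_y\ell^2(S_0\times\{j\})$. This last fact keeps the contributions of different blocks and different fibres orthogonal in all the estimates below.

A Hausdorff limit of closed invariant sets is invariant, because $G$ is \'etale. So the pairs $(Y,z)$ form a compact space. The condition that $z\in O_\Gamma$ and $Y$ meets every site of $\Gamma$ is open. Hence finitely many of the types just constructed satisfy the hypothesis of Proposition~\ref{cut}.

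\emph{Step 2: the element $e$.}
Take $r\ge\sup_x|Kx|/\epsilon$, and apply Proposition~\ref{cut} with $Q=K^rLK^r$. By Lemma~\ref{slow} there is a continuous $f\colon X\to[0,1]$ such that $f=1$ near $E$, $\|[f,a]\|\le\epsilon$ for $a\in\cF$, $\supp f$ misses the towers, and
\[
L\supp f\subset\bigcup_\nu\zeta_\nu(U_\nu).
\]
By Lemma~\ref{finite}, some open subgroupoid $H$ with uniformly finite orbits contains $X$, $K|_{\supp(1-f)}$ and the arrows of the towers. The algebra $C=\Cs_r(H)\subset A$ is unital and subhomogeneous. Since $\dad(H)=0$, Theorem~\ref{gwy} gives $\dimnuc C\le N$.

Extend the towers to open towers of the same types, with bases $V_\nu^+$. We do this so that they remain disjoint from each other and from $\supp f$, and so that their arrows lie in $H$. For $t\in C_c(V_\nu^+)$ and a matrix $x$ indexed by the levels of $\tau^\nu$, write
\[
t\otimes x=\sum_yt(y)W_yxW_y^*\in C .
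\]

From now on, $b$ runs over the blocks of all the towers, each tower having its own copy of the forest of its type. Working down from the roots, we choose for each block $b$ of $\tau^\nu$ an open set $U_b$, a map $\zeta_b\colon U_b\to O_b$, and functions $t_b,t_b',t_b''\in C_c(V_\nu^+)$ with values in $[0,1]$.
\begin{itemize}
\item For a root, $U_b=U_\nu$ and $\zeta_b=\zeta_\nu$.
\item For a child of $b_0$ attached to $(w,j)$, the set $U_b$ is a relatively compact open neighbourhood of $\supp t_{b_0}$ in $V_\nu^+$, and $\zeta_b=\tau^\nu_{(w,j)}|_{U_b}$.
\item In both cases, $t''_b=1$ on $V_\nu\cup U_b$, $t_b'=1$ on $\supp t''_b$, and $t_b=1$ on $\supp t_b'$.
\end{itemize}
Put
\[
e=f+\sum_bt_b\otimes e_b,\qquad c=1-e .
\]
The summands of $e$ are orthogonal positive contractions. By \eqref{model} and the definition of a block, $\|[e,a]\|\le4\epsilon$ for $a\in\cF$.

\emph{Step 3: the algebra $B$.}
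Let $M_b$ be the algebra of operators on $\operatorname{ran}p_b$, put $M=\bigoplus_bM_b$, and define
\[
\kappa(g\otimes m)=\sum_bg(t_b'')\otimes m_b\qquad(g\in C_0(0,1],\ m\in M).
\]
Let $B$ be the set of $x\in C$ for which there is $\chi(x)\in M$ with
\[
x\,\kappa(\iota\otimes1)=\kappa(\iota\otimes\chi(x))=\kappa(\iota\otimes1)\,x .
\]
Then $B$ is a unital $\Cs$-algebra, and $\chi$ is a $*$-homomorphism satisfying \eqref{kappa}. It is surjective, because $\chi(\sum_bt_b\otimes m_b)=m$. Its kernel is the two-sided annihilator of $\kappa(\iota\otimes1)$, which is hereditary in $C$ and so has nuclear dimension at most $N$. The spectrum of $B$ is obtained from that of $\ker\chi$ by adding finitely many points. By \eqref{subhom} and the sum theorem, $\dr B\le N$.

We claim that, for $a\in\cF$, the element $x=c^{1/2}ac^{1/2}$ is close to $B$. It lies in $C$: we have $c=(1-f)(1-\sum_bt_b\otimes e_b)$, the two factors commute, and $(1-f)^{1/2}a(1-f)^{1/2}$ is supported in $H$. Put
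\[
g_b=(1-e_b)p_b,\quad m_b=p_b\pi(a)g_b\in M_b,\quad h'=\sum_bt_b'\otimes p_b,\quad x_0=\sum_bt_b\otimes m_b .
\]
The definition of a block gives $\pi(a)g_b\approx m_b\approx g_b^*\pi(a)$. Since $ch'=\sum_bt_b'\otimes g_b$, we obtain from \eqref{model} that
\[
xh'\approx ach'\approx\sum_bt_b'\otimes m_b=x_0h' ,
\]
and similarly $h'x\approx h'x_0$. Therefore
\begin{equation}\label{inB}
c^{1/2}ac^{1/2}\approx x_0+(1-h')(x-x_0)(1-h')\in B .
\end{equation}
Here the second summand lies in $\ker\chi$, because $h'$ acts as a unit on the range of $\kappa$.

\emph{Step 4: moving $e$.}
The operator $e$ is supported on the compact set $Z$ consisting of $\supp f$ and the points $\tau^\nu_p(y)$, where $p$ is in the support of $e_b$ and $y\in\supp t_b$ for some block $b$ of $\tau^\nu$. Fix a weight $k$. The sets $\zeta_b(U_b)$, for $b$ of weight $k$, cover $LZ$. Indeed, the roots cover $L\supp f$, and by \eqref{usc} the children cover the rest.

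The $\zeta_b$ are local homeomorphisms. So there are nonnegative functions $\theta_b\in C_c(U_b)$, for $b$ of weight $k$, such that
\[
\sum_b\ \sum_{y\in\zeta_b^{-1}(z)}\theta_b(y)^2\le1\quad\text{for all }z\in X,\quad\text{with equality for }z\in LZ .
\]
Define
\[
v_k=\sum_{b\text{ of weight }k}\ \sum_{y\in U_b}\theta_b(y)\,W_y\,J_b^{\zeta_b(y)}\,\xi_{\zeta_b(y)} .
\]
Each matrix entry of $J_b$ contributes a continuous function with compact support in an open subset of $G$ parametrized by $y$. Hence $v_k\in C_c(G)$.

The terms of the sum have orthogonal ranges. By \eqref{xi} and \eqref{serve}, $v_k$ is therefore a contraction, and $v_k^*v_k$ is within $\epsilon$ of a function which equals $1$ on $Z$. Using also $\|e_bJ_b\|<\epsilon$ and $t_b''=1$ on $U_b$, we get
\begin{equation}\label{vk}
v_k^*v_l=0\ \ (k\neq l),\qquad v_k^*v_ke\approx e,\qquad ev_k\approx0,\qquad\kappa(\iota\otimes1_k)v_k=v_k .
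\end{equation}
For $a\in\cF$, with $z=\zeta_b(y)$ and $J=J_b^z$, we have
\[
[a,W_yJ\xi_z]=(aW_y-W_y\pi(a))J\xi_z+W_y(\pi(a)J-Ja)\xi_z+W_yJ[a,\xi_z].
\]
As $(b,y)$ varies, each of the three kinds of term again has orthogonal ranges. So \eqref{model}, \eqref{serve} and \eqref{xi} give $\|[a,v_k]\|\le3\epsilon$.

\emph{Step 5: conclusion.}
Keep $n$ fixed. Carry out Steps 1--4 with $\epsilon=1/j$, $j\ge2$, and with increasing finite sets $\cF_j$ whose union spans a dense subspace of $A$. We obtain algebras $B_j$ and sequences $(c_j)$, $(e_j)$, $(v_{k,j})$. These sequences define elements $c$, $e$, $v_k$ of $A_\infty\cap A'$, where $A_\infty=\ell^\infty(A)/c_0(A)$. The first three relations in \eqref{vk} now hold exactly. By \eqref{inB}, the separable algebra $\mathcal B=\Cs(1,cA)$ lies in the image of $\prod_jB_j$.

Lift a dense sequence of $\mathcal B$ to $\prod_jB_j$. For each $j$, use Lemma~\ref{weights} to choose $(F_{i,j},\psi_{i,j},\phi_{i,j})_{i=0}^N$ which is accurate to within $1/j$ on the $j$th terms of the first $j$ lifts and on the $v_{k,j}$. The compositions $\phi_{i,j}\psi_{i,j}$ induce c.p.\ maps $\Phi_i\colon\mathcal B\to A_\infty$ whose sum is the inclusion. The element $g=\Phi_0(1)$ satisfies $gv_k=\frac knv_k$. By Arveson's theorem, $g$ commutes with $\mathcal B$ and $\Phi_0(x)=gx$.

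Hence $h=gc$ is positive and commutes with $A$ and with $e$. Also $h+e\le1$ and $hv_k=\frac knv_k$. Lemma~\ref{absorb} gives a unitary $u\in A_\infty\cap A'$ with $\|uhu^*-(h+e)\|\le4/n$. For $a\in A$,
\[
u\Phi_0(ca)u^*+\sum_{i=1}^N\Phi_i(ca)=(uhu^*+c-h)\,a ,
\]
and this is within $4\|a\|/n$ of $a$.

Lift $u$ to unitaries $u_j\in A$, and extend the $\psi_{i,j}$ to $A$ by Arveson's extension theorem. Consider the c.p.c.\ maps $a\mapsto\psi_{i,j}(c_j^{1/2}ac_j^{1/2})$, followed by the order zero maps $u_j\phi_{0,j}(\cdot)u_j^*,\phi_{1,j},\dots,\phi_{N,j}$. For large $j$, their sum approximates the identity to within $5/n$ on any given finite set of contractions. Since $n$ was arbitrary, $\dimnuc A\le N$. \qed

\section{Structure and classification}\label{structure}

By Theorem~\ref{dadthm}, the full and reduced algebras of the groupoids of an expansive system coincide. We can now prove the main theorem.

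\begin{theorem}\label{main}
Let $\varphi$ be an expansive homeomorphism of a compact metric space $X$, and let $P$ be a finite invariant set of periodic points. Then each of $\Cs(G_H)$, $\Cs(G_S(P))$ and $\Cs(G_U(P))$ satisfies the UCT and has nuclear dimension at most $\dim X$.
\end{theorem}
\begin{proof}
The UCT follows from amenability \cite{Tu}. Each unit space is a countable union of compact subsets of $X$, so it has dimension at most $\dim X$. If $\dim X\ge1$, combine Theorems~\ref{dadthm} and~\ref{reduction}. If $\dim X=0$, combine Theorems~\ref{dadthm} and~\ref{gwy}.
\end{proof}

\begin{cor}
Every simple non-elementary subquotient of one of these algebras is $\mathcal Z$-stable and satisfies the UCT. If $X$ is infinite and $\Cs(G_H)$ is simple, then $\Cs(G_H)$ belongs to the class of algebras classified by the Elliott invariant.
\end{cor}
\begin{proof}
Ideals in the algebra of an amenable principal groupoid come from open invariant sets \cite[Proposition II.4.6]{Ren}. So every subquotient is the algebra of an amenable groupoid, and satisfies the UCT. Subquotients have finite nuclear dimension, so the simple non-elementary ones are $\mathcal Z$-stable \cite{Win12,Tik}. The last statement follows from the classification of unital simple separable infinite-dimensional algebras with finite nuclear dimension and the UCT \cite[Corollary D]{TWW}.
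\end{proof}

It remains to show that the bounds are optimal. For $N\ge1$, let
\[
\Sigma=\{(z_k)_{k\in\Z}\in(\T^N)^\Z\mid z_k=2z_{k+1}\}
\]
be the dyadic solenoid, with the shift $\sigma$. It is mixing and expansive, and has dimension $N$. The subgroup $F=\{z\in\Sigma\mid z_0=0\}$ is a Cantor set. It contains a copy of $\Z^N$, embedded by $m\mapsto(2^{-k}m)_k$.

\begin{example}[Nuclear dimension equal to $\dim X$]\label{ex1}
Let $y\in\Sigma$ have dense forward orbit. Translation on the one-point compactification $\Z\cup\{\infty\}$ is expansive. Hence so is the subsystem
\[
X=(\Sigma\times\{\infty\})\cup\{(\sigma^ky,k)\mid k\in\Z\}
\]
of the product, and $\dim X=N$. The isolated points of $X$ are the points $(\sigma^ky,k)$, and they are dense. If the $k$th and $l$th of them are forward asymptotic, then $\sigma^{k-l}$ is the identity on $\Sigma$, so $k=l$. A local conjugacy thus fixes every isolated point of its domain, and is therefore the identity. So $\Cs(G_H)=C(X)$, which has nuclear dimension $N$.
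\end{example}

\begin{example}[Dynamic asymptotic dimension equal to $2\dim X$]\label{ex2}
Take as alphabet two disjoint copies of $\T^N$. For $z,z'\in F$, form the sequence
\[
(\dots,z'_2,z'_1,z'_0,z_0,z_1,z_2,\dots),
\]
with $z_0$ in position $0$, the $z'_k$ in the first copy and the $z_k$ in the second. Let $X$ be the closure of the set of shifts of these sequences. It consists of countably many copies of $F\times F$ and two solenoids, so $\dim X=N$.

Two sequences in $X$ that stay close use the same copy of $\T^N$ in each position. Their difference then consists of one-sided or two-sided sequences of small elements satisfying $w_k=2w_{k+1}$, with $w_0=0$ in the one-sided case. Such sequences vanish, so the shift on $X$ is expansive.

The group $\Z^{2N}$ acts freely by translation on the clopen set $F\times F$, and it acts by local conjugacies. Restricted to a single orbit, a cover witnessing $\dad(G_H)\le D$ witnesses $\operatorname{asdim}\Z^{2N}\le D$. Hence $\dad(G_H)=2N$. The same argument, applied to $F\subset\Sigma^u(\{0\})$, shows that the stable groupoid of $\Sigma$ has dynamic asymptotic dimension $N$.
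\end{example}

\begin{example}[An infinite projection]\label{ex3}
Let $\mathcal S$ be the compact space of pairs $(z,s)\in\T\times[0,\infty]$ such that either $s=\infty$ or $z=s\bmod1$. Let $X$ be the space of two-sided sequences in $\mathcal S\sqcup\{*\}$ in which every consecutive pair has one of the forms
\[
(*,*),\qquad(*,(0,s)),\qquad((2z,2s),(z,s)).
\]
Two sequences that stay close have their symbols $*$ in the same positions, and have equal $z$-coordinates as in Example~\ref{ex2}. If one has finite $s$-coordinates, these tend to $0$, so the other also has finite $s$-coordinates. The differences are then integers which halve at each step, so they vanish. Thus the shift on $X$ is expansive.

Let $U$ be the clopen set of sequences whose first symbol other than $*$ is in position $0$. Add $(2^{-k},2^{-k})$ to the $k$th symbol for every $k\ge0$. This is a local conjugacy from $U$ onto $U$ minus the isolated point with zeroth symbol $(0,0)$. The indicator function of its graph is a partial isometry showing that $1_U$ is an infinite projection. So $\Cs(G_H)$ is not quasidiagonal, and it has infinite decomposition rank \cite{KW}.
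\end{example}

\section{Further remarks}

For the stable algebra, Theorem~\ref{reduction} gives the more precise bound $\max\{1,\dim X^u(P)\}$. It also applies outside hyperbolic dynamics. For example, for any free action of $\Z$ on a compact metric space $X$ whose transformation groupoid has finite dynamic asymptotic dimension, it bounds the nuclear dimension of the crossed product by $\max\{1,\dim X\}$; the same holds for $\Z^m$. The $1$ in this bound cannot be dropped, as the Bunce--Deddens algebras show.

The homoclinic bounds are optimal over all expansive systems, but the systems in Examples~\ref{ex1} and~\ref{ex2} have wandering points. We have not determined whether irreducible systems attain both bounds.

Subexponential growth entered the proof of Theorem~\ref{reduction} only once, to produce the invariant measure in Lemma~\ref{blocks}. It is automatic for expansive systems, but we do not know whether it is needed in general.

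\begin{question}
Does Theorem~\ref{reduction} hold for every principal \'etale groupoid of finite dynamic asymptotic dimension?
\end{question}

\end{document}
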